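\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,esint,cite}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Harnack's inequality for elliptic equations with generalized Orlicz growth:
a proof without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the weak Harnack inequality of Shan, Skrypnik and Voitovych for
quasilinear elliptic equations with generalized Orlicz growth under non-logarithmic conditions.
It needs no iteration, no covering argument, and neither the John--Nirenberg nor the
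Bombieri--Giusti lemma. After the usual logarithmic estimate, one test function yields both the
pointwise lower bound and the integral upper bound. The same method proves the supremum estimate,
and hence Harnack's inequality.

\textbf{Keywords:} weak Harnack inequality, generalized Orlicz growth, non-logarithmic condition,
continuity argument.

\textbf{MSC (2020):} 35B45, 35B65, 35D30, 35J62.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\mathbb{R}^{n}$, $n\ge2$, be a bounded domain. The subject of this paper is the
equation
\begin{equation}\label{eq}
\operatorname{div}\bigg(g(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\bigg)=0\quad\text{in }\Omega .
\end{equation}
Our hypotheses on $g:\Omega\times[0,\infty)\to[0,\infty)$ are those of Shan, Skrypnik and
Voitovych \cite{SSV}:
\begin{itemize}
\item[(g)] $g(\cdot,t)\in L^{1}(\Omega)$ for each $t\ge0$, and for a.e.\ $x$ the function
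$g(x,\cdot)$ is continuous and non-decreasing, with limits $0$ at zero and $+\infty$ at infinity;
\item[(g$_1$)] for some $c_{1}>0$, $q>1$, $b_{0}\ge0$ we have
$g(x,t_{2})/g(x,t_{1})\le c_{1}(t_{2}/t_{1})^{q-1}$ whenever $x\in\Omega$ and $t_{2}\ge t_{1}>b_{0}$;
\item[(g$_2$)] for some $p>1$ we have
$g(x,t_{2})/g(x,t_{1})\ge(t_{2}/t_{1})^{p-1}$ whenever $x\in\Omega$ and $t_{2}\ge t_{1}>0$;
\item[(g$_3$)] for each $M>0$ there is $c_{2}(M)\ge1$ such that
$g(x_{1},t)\le c_{2}(M)e^{\lambda(r)}g(x_{2},t)$ whenever $B_{8r}(y)\subset\Omega$,
$x_{1},x_{2}\in B_{r}(y)$ and $1\le t\le M/r$. The function $\lambda:(0,r_{*})\to[0,\infty)$ is
continuous and non-increasing.
\end{itemize}
Typical examples are
\[
t^{p(x)-1}+t^{q(x)-1},\qquad t^{p-1}+a(x)t^{q-1},\qquad t^{p-1}\big(1+a(x)\ln(1+t)\big),
\]
where the exponents, or the coefficient $a\ge0$, have a modulus of continuity of order
\begin{equation}\label{moduli}
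\lambda(r)/|\ln r|,\qquad r^{\mu}e^{\lambda(r)}\quad(0<q-p\le\mu\le1),\qquad
e^{\lambda(r)}/|\ln r|,
\end{equation}
respectively. The accompanying condition on $\lambda$ in \cite{SSV} is that the relevant function
in \eqref{moduli} be non-decreasing and tend to zero with $r$.

For standard growth, Harnack inequalities go back to Moser \cite{Moser}, Serrin \cite{Serrin} and
Trudinger \cite{Tru67}, who combined iteration with the John--Nirenberg lemma. Trudinger
\cite{Tru71} and Bombieri and Giusti \cite{BG} replaced that lemma by a further iteration. Another
route combines De\,Giorgi's iteration with a covering argument \cite{DT,LZ}. For generalized
Orlicz growth with bounded $\lambda$, Benyaiche, Harjulehto, H\"ast\"o and Karppinen \cite{BHHK}
obtained the weak Harnack inequality with the optimal exponent by Moser's scheme.

For unbounded $\lambda$, the inequality was proved in \cite{SSV} by the method of \cite{Tru71}.
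That proof has three iterations: one to bound $\ln u$ from below, one to bound all its moments,
and one to raise the resulting small exponent of integrability. Two more iterations give the
supremum estimate. The boundary version in \cite{HV} follows the same strategy. Under a different
non-logarithmic condition, Savchenko, Skrypnik and Yevgenieva \cite{SSY} obtain a small exponent
for De\,Giorgi classes, using a clustering lemma and repeated expansion of positivity.

Here we remove all of these iterations. Roughly, let $w$ be the logarithm of $g(x_{0},u/\rho)$
minus its mean value. We build a test function from
\[
F_{L}=\min\big\{(T+w)_{+}^{-N}+e^{\alpha(w-T)},\ \Psi,\ L\big\},
\]
where the barrier $\Psi$ is $+\infty$ on an inner ball and $0$ outside a larger one. The energy
estimate and Sobolev's inequality bound a norm of $F_{L}$ by a \emph{superlinear} power of the same
norm, plus a term that is small for large $T$. This excludes an interval of values. The norm is
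continuous in $L$ and vanishes at $L=0$, so it stays bounded as $L\to\infty$. The pole in $F_L$
then forces $w>-T$ on the inner ball, and the exponential gives the integral bound.

Several ingredients are borrowed. The logarithmic estimate is Moser's \cite{Moser}, and it is known
from \cite{Tru71,BG} that it is needed on one ball only. The averaged function $\psi$ below, and
the division of test functions by it, come from \cite{SSV}. Test functions with a pole at a finite
level occur in proofs of the maximum principle \cite[Theorem~8.16]{GT}. The weighted supremum in
Section~\ref{sec3} is also a familiar device (see, e.g., \cite{LZ}), and Lemma~\ref{lem:gap} is a
standard continuity argument. Tilli \cite{Tilli} earlier avoided iteration in proving H\"older
continuity for linear equations, by means of a differential inequality. Our contribution is the
function $F_{L}$, which lets one continuity argument do the work of the three iterations.

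We now fix the terminology. Put $G(x,t):=t\,g(x,t)$. The class $W^{1,G}(\Omega)$ consists of all
$u\in W^{1,1}(\Omega)$ with $G(\cdot,|\nabla u|)\in L^{1}(\Omega)$. Its local version is
$W^{1,G}_{\rm loc}(\Omega)$, and its compactly supported elements form $W^{1,G}_{0}(\Omega)$.

\begin{definition}
A function $u\in W^{1,G}_{\rm loc}(\Omega)\cap L^{\infty}(\Omega)$ is a bounded weak supersolution
(subsolution) of \eqref{eq} if
\begin{equation}\label{weak}
\int_{\Omega}g(x,|\nabla u|)\frac{\nabla u}{|\nabla u|}\cdot\nabla\varphi\,dx\ge0\quad(\le0)
\end{equation}
for every nonnegative $\varphi\in W^{1,G}_{0}(\Omega)$. It is a solution if it is both.
\end{definition}

The \emph{data} are $n$, $p$, $q$, $c_{1}$, $M:=\esssup_{\Omega}|u|$ and $c_{2}(M)$. The letter
$\gamma$ stands for positive constants determined by the data, unless a further dependence is
indicated. Given $B_{8\rho}(x_{0})\subset\Omega$ with $\rho<r_{*}$, we write
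\[
m(\rho):=\essinf_{B_{\rho}(x_{0})}u,\qquad M(\rho):=\esssup_{B_{\rho}(x_{0})}u,\qquad
\Lambda(c,\beta,\rho):=\exp\big(c\,e^{\beta\lambda(\rho)}\big).
\]

The theorems involve a ball larger than $B_{\rho}(x_{0})$, so we specify how (g$_3$) is
understood. We use it only in the form
\begin{equation}\label{K}
K^{-1}g(x_{0},t)\le g(x,t)\le K\,g(x_{0},t)\quad\text{for }x\in B_{3\rho/2}(x_{0}),\ \
1\le t\le\frac{M}{2\rho},
\end{equation}
with $K=\gamma e^{\lambda(\rho)}\ge1$. It is used in the same way in \cite{SSV}, there on all of
$B_{4\rho}(x_{0})$. When the radius $r=2\rho$ is allowed in (g$_3$), \eqref{K} is immediate.
In general, (g$_3$) on the ball of radius $3\rho/4$ about $(x+x_{0})/2$ gives \eqref{K} with
$K=c_{2}(M)e^{\lambda(3\rho/4)}$, and each of the conditions accompanying \eqref{moduli} implies
$\lambda(3\rho/4)\le\lambda(\rho)+1$ if $r_{*}$ is small. The proofs work for any $K\ge1$
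satisfying \eqref{K}, with $K$ in place of $e^{\lambda(\rho)}$ in the conclusions.

\begin{theorem}[weak Harnack inequality]\label{th1}
Assume {\rm(g)}, {\rm(g$_1$)--(g$_3$)}, let $B_{8\rho}(x_{0})\subset\Omega$, and let $u\ge0$ be a
bounded weak supersolution of \eqref{eq}. If $s>0$ and $s(n-p)<n$, then
\begin{equation}\label{WH}
\bigg(\fint_{B_{5\rho/4}(x_{0})}g^{s}\Big(x_{0},\frac{u+2(1+b_{0})\rho}{\rho}\Big)dx\bigg)^{1/s}
\le\Lambda(\gamma,2n+2,\rho)\,g\Big(x_{0},\frac{m(\rho)+2(1+b_{0})\rho}{\rho}\Big).
\end{equation}
For $s\le n/(n-1)$ the constant $\gamma$ depends only on the data. For larger $s$ it also depends
on $s$.
\end{theorem}

Since $2n+2\le3n$, this contains \cite[Theorem~1.1]{SSV}, which has the range $s<n/(n-1)$ and the
factor $\gamma\Lambda(\gamma,3n,\rho)$. The next result is \cite[Theorem~1.2]{SSV}, stated there
for solutions.

\begin{theorem}[supremum estimate]\label{th2}
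Assume {\rm(g)}, {\rm(g$_1$)--(g$_3$)}, let $B_{8\rho}(x_{0})\subset\Omega$, and let $u\ge0$ be a
bounded weak subsolution of \eqref{eq}. Then
\begin{equation}\label{SUP}
g\Big(x_{0},\frac{M(\rho)+2(1+b_{0})\rho}{\rho}\Big)\le\gamma\,e^{2n\lambda(\rho)}
\fint_{B_{5\rho/4}(x_{0})}g\Big(x_{0},\frac{u+2(1+b_{0})\rho}{\rho}\Big)dx .
\end{equation}
\end{theorem}

For a solution, (g$_2$), \eqref{SUP} and \eqref{WH} with $s=1$ give
\[
\bigg(\frac{M(\rho)+2(1+b_{0})\rho}{m(\rho)+2(1+b_{0})\rho}\bigg)^{p-1}
\le\gamma\,e^{2n\lambda(\rho)}\Lambda(\gamma,2n+2,\rho),
\]
and we recover \cite[Theorem~1.3]{SSV} in the following form.

\begin{theorem}[Harnack inequality]\label{th3}
Assume {\rm(g)}, {\rm(g$_1$)--(g$_3$)}, let $B_{8\rho}(x_{0})\subset\Omega$, and let $u\ge0$ be a
bounded weak solution of \eqref{eq}. Then
\[
\esssup_{B_{\rho}(x_{0})}u\le\Lambda(\gamma,2n+2,\rho)
\Big(\essinf_{B_{\rho}(x_{0})}u+(1+b_{0})\rho\Big).
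\]
\end{theorem}

Theorem~\ref{th1} is proved in Section~\ref{sec2} and Theorem~\ref{th2} in Section~\ref{sec3}.

\section{Proof of Theorem \ref{th1} (the weak Harnack inequality)}\label{sec2}

We take three textbook facts for granted \cite{GT,Ziemer}:
\begin{itemize}
\item Sobolev's inequality $\|f\|_{n\tau/(n-\tau)}\le C(n,\tau)\|\nabla f\|_{\tau}$ for
$f\in W^{1,\tau}(\mathbb{R}^{n})$, $1\le\tau<n$;
\item Poincar\'e's inequality $\int_{B}|f|\le C(B)\int_{B}|\nabla f|$ for $f\in W^{1,1}(B)$ with
mean zero on a ball $B$;
\item the chain rule $\nabla\phi(f)=\phi'(f)\nabla f$ a.e.\ for Lipschitz
$\phi:\mathbb{R}\to\mathbb{R}$ and $f\in W^{1,1}(B)$, the product being zero where $\nabla f=0$.
In particular, the gradient of a finite minimum agrees a.e.\ with that of any function attaining it.
\end{itemize}

We first rescale. Let $B_{R}:=B_{R}(0)$ and
\[
t_{0}:=2(1+b_{0}),\qquad v(x):=\frac{u(x_{0}+\rho x)}{\rho}+t_{0},\qquad h(t):=g(x_{0},t).
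\]
From now on $g(x,t)$ means $g(x_{0}+\rho x,t)$, so that $v$ satisfies \eqref{weak} in $B_{8}$.
If $M\le t_{0}\rho$, then $t_{0}\le v\le2t_{0}$, and Theorems~\ref{th1} and~\ref{th2} follow at
once from (g$_1$). So let $M>t_{0}\rho$. Then $t:=\min\{v,M/(2\rho)\}$ satisfies
$1+b_{0}\le t\le v\le4t$, and \eqref{K} and (g$_1$) give
\begin{equation}\label{comp}
(\gamma K)^{-1}h(v)\le g(x,v)\le\gamma K\,h(v)\quad\text{a.e.\ in }B_{3/2}.
\end{equation}

Since $h$ need not be Lipschitz, we replace it by $\psi(t):=t^{-1}\int_{0}^{t}h$. We have
$\psi\le h/p$ by (g$_2$), $\psi(t)\ge h(t/2)/2$ by monotonicity, and $t\psi'=h-\psi$ a.e.
Hence, by (g$_1$),
\begin{equation}\label{psi}
p\,\psi\le h\le\gamma\psi\quad\text{on }[t_{0},\infty),\qquad
p-1\le t\psi'/\psi\le\gamma\quad\text{a.e.\ on }[t_{0},\infty).
\end{equation}
Define
\[
w:=\ln\frac{\psi(v)}{\varkappa},\qquad z:=\frac{|\nabla v|}{v},\qquad
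b:=\frac{g(x,|\nabla v|)}{\psi(v)}=\frac{g(x,zv)}{\psi(v)},
\]
where $\varkappa>0$ is chosen so that $w$ has mean zero on $B_{4/3}$. By \eqref{psi}, $\nabla w$
is a positive multiple of $\nabla v$, and
\begin{equation}\label{wz}
(p-1)z\le|\nabla w|\le\gamma z .
\end{equation}
By \eqref{comp} and \eqref{psi}, conditions (g$_1$) and (g$_2$) give, respectively, a.e.\ in
$B_{3/2}$,
\begin{equation}\label{b}
b\le\gamma K\max\{1,z\}^{q-1},\qquad z^{p}\le1+\gamma K\,bz .
\end{equation}

Let $1\le\tau<\min\{p,n\}$ and $\nu>0$ be parameters, and set
\begin{equation}\label{par}
\chi:=\frac{n}{n-\tau},\qquad\sigma:=\max\Big\{q,\frac{\tau p}{p-\tau}\Big\},\qquad N:=n\sigma .
\end{equation}
Constants $\gamma$ may depend on $\tau$ and $\nu$, which will be fixed in terms of $n$, $p$ and $s$.
The equation is used only in the following lemma.

\begin{lemma}[energy estimate]\label{lem:en}
Let $F\in W^{1,1}(\mathbb{R}^{n})$ be nonnegative and vanish outside $B_{3/2}$. Suppose that
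\[
\nabla F=F\,(\beta\nabla w+\xi)\quad\text{a.e.\ in }B_{3/2},
\]
where the scalar $\beta$ and the vector $\xi$ are measurable, and $F$, $F\beta$, $F\xi$ are bounded.
If $u$ is a supersolution and $\beta\le1-\nu$, or $u$ is a subsolution and $\beta\ge1+\nu$, then
\begin{equation}\label{en}
\int F|\nabla w|^{p}dx+\bigg(\int F^{\chi}dx\bigg)^{1/\chi}
\le\gamma K^{2}\int F\,\big(1+|\beta|+|\xi|\big)^{\sigma}dx .
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi:=F/\psi(v)$ has gradient $\varphi\,\big((\beta-1)\nabla w+\xi\big)$, which is
bounded by a multiple of $1+|\nabla v|$. By (g) and (g$_1$), it is therefore admissible in
\eqref{weak}. In both cases we obtain
\[
\nu\int Fb\,|\nabla w|\,dx\le\int Fb\,|\xi|\,dx<\infty .
\]
Put $E:=1+2|\xi|/(\nu(p-1))$. By \eqref{wz} and the first inequality in \eqref{b},
\[
2\int Fbz\,dx\le\int FbE\,dx\le\int Fbz\,dx+\int_{\{z\le E\}}FbE\,dx
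\le\int Fbz\,dx+\gamma K\int FE^{q}dx .
\]
Thus $\int Fbz\,dx\le\gamma K\int FE^{q}dx$. The second inequality in \eqref{b}, with \eqref{wz},
now bounds the first term of \eqref{en}.

For the second term, apply Sobolev's inequality to $(F+\varepsilon)^{1/\tau}-\varepsilon^{1/\tau}$
and let $\varepsilon\to0$. Together with Young's inequality this gives
\[
\bigg(\int F^{\chi}dx\bigg)^{1/\chi}\le\gamma\int F\,|\beta\nabla w+\xi|^{\tau}dx
\le\gamma\int F\Big(|\nabla w|^{p}+|\beta|^{\frac{\tau p}{p-\tau}}+|\xi|^{\tau}\Big)dx ,
\]
and \eqref{en} follows.
\end{proof}

\begin{lemma}[continuity argument]\label{lem:gap}
Let $y:[0,\infty)\to[0,\infty)$ be continuous, with $y(0)=0$ and $y^{1/\chi}\le A(y+\delta)$
everywhere. If $A\ge1$ and $0\le\delta<(2A)^{-n}$, then $y\le1$ everywhere.
\end{lemma}

\begin{proof}
Otherwise $y$ takes the value $y_{*}:=(2A)^{-n}<1$. But $1/\chi\le1-1/n$, and so
$y_{*}^{1/\chi}\ge y_{*}^{1-1/n}=2Ay_{*}>A(y_{*}+\delta)$.
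\end{proof}

Our barrier has the profile
\[
P(t):=\Big(\frac{t}{1-t}\Big)^{N}\ \ (0<t<1),\qquad P(t):=0\ \ (t\le0),\qquad
P(t):=+\infty\ \ (t\ge1).
\]
On $(0,1)$ it satisfies
\begin{equation}\label{P}
0<\frac{P'}{P}=\frac{N}{t(1-t)}=N\big(2+P^{1/N}+P^{-1/N}\big)\le4N\max\{P,P^{-1}\}^{1/N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
By H\"older's inequality, the case $s=n/(n-1)$ implies all smaller $s$ with the same constant.
So let $s\ge n/(n-1)$. Since $s(n-p)<n$, we can fix $\tau$ so that $\chi>s$. Put
$\alpha:=s/\chi\in(0,1)$ and $\nu:=1-\alpha$.

\smallskip
\emph{Step 1: the logarithmic estimate.}
Let $0\le\eta\le1$ be Lipschitz, equal to $1$ on $B_{4/3}$ and to $0$ outside $B_{3/2}$, with
$|\nabla\eta|\le6$. Lemma~\ref{lem:en} with $F=\eta^{\sigma}$, $\beta=0$ and
$\xi=\sigma\nabla\eta/\eta$ on $\{\eta>0\}$ gives $\int_{B_{4/3}}|\nabla w|^{p}dx\le\gamma K^{2}$.
By Poincar\'e's inequality,
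\begin{equation}\label{log}
\int_{B_{4/3}}(1+|w|)\,dx\le\gamma K^{2}.
\end{equation}

\emph{Step 2: the test function.}
For $T\ge1$ define
\[
\Theta(t):=(T+t)^{-N}+e^{\alpha(t-T)}\ \ (t>-T),\qquad\Theta(t):=+\infty\ \ (t\le-T).
\]
Then
\begin{equation}\label{Theta}
-N\Theta^{1/N}\le\Theta'/\Theta\le\alpha\quad\text{on }(-T,\infty).
\end{equation}
Let $0\le\zeta\le1$ be Lipschitz, equal to $1$ on $B_{5/4}$ and to $0$ outside $B_{4/3}$, with
$|\nabla\zeta|\le12$. For $L\ge0$ set
\[
F_{L}:=\min\{\Theta(w),\,P(\zeta),\,L\},\qquad y(L):=\int F_{L}^{\chi}\,dx .
\]
The function $F_{L}$ vanishes outside $B_{4/3}$. It lies in $W^{1,1}$, because $\min\{\Theta,L\}$
and $\min\{P,L\}$ are Lipschitz. Moreover, $\nabla F_{L}=F_{L}(\beta\nabla w+\xi)$ a.e., where
\[
(\beta,\xi):=
\begin{cases}
\big(\Theta'(w)/\Theta(w),\ 0\big)&\text{if }F_{L}=\Theta(w)<L,\\[2pt]
\big(0,\ P'(\zeta)\nabla\zeta/P(\zeta)\big)&\text{if }0<P(\zeta)<\min\{\Theta(w),L\},\\[2pt]
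(0,0)&\text{if }F_{L}\in\{0,L\}.
\end{cases}
\]
By \eqref{P} and \eqref{Theta}, we have $\beta\le\alpha=1-\nu$, and
$1+|\beta|+|\xi|\le\gamma\max\{F_{L},F_{L}^{-1}\}^{1/N}$ where $F_{L}>0$. In particular,
$F_{L}\beta$ and $F_{L}\xi$ are bounded. Since $\sigma/N=1/n\le1/2$ and $1+1/n<\chi$,
\[
F_{L}\big(1+|\beta|+|\xi|\big)^{\sigma}\le\gamma\max\big\{F_{L}^{1+1/n},F_{L}^{1-1/n}\big\}
\le\gamma\big(F_{L}^{\chi}+\min\{\Theta(w),1\}^{1/2}\big).
\]
Lemma~\ref{lem:en} therefore yields
\begin{equation}\label{main}
y(L)^{1/\chi}\le A\big(y(L)+\delta\big),\qquad
\delta:=\int_{B_{4/3}}\min\{\Theta(w),1\}^{1/2}dx,
\end{equation}
where $A=\gamma K^{2}\ge1$ depends neither on $L$ nor on $T$.

\smallskip
\emph{Step 3: the choice of $T$.}
If $|t|\le T/2$, then $\Theta(t)\le(2/T)^{N}+e^{-\alpha T/2}\le\gamma T^{-2}$. Hence
$\min\{\Theta(t),1\}^{1/2}\le\gamma(1+|t|)/T$ for all real $t$, and \eqref{log} gives
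$\delta\le\gamma K^{2}/T$. Take $T=\gamma K^{2n+2}$ with $\gamma$ so large that
$\delta<(2A)^{-n}$.

The function $y$ is continuous by dominated convergence, and $y(0)=0$. By \eqref{main} and
Lemma~\ref{lem:gap}, $y\le1$. Since $P(\zeta)=+\infty$ on $B_{5/4}$, letting $L\to\infty$ gives
\[
\int_{B_{5/4}}\Theta(w)^{\chi}\,dx\le1 .
\]
In particular $\Theta(w)$ is finite a.e.\ in $B_{5/4}$, so $w>-T$ there. Also
$\Theta(w)^{\chi}\ge e^{s(w-T)}$. In terms of $v$, this says that
\[
\psi(v)\ge\varkappa e^{-T}\ \text{ a.e.\ in }B_{5/4},\qquad
\bigg(\int_{B_{5/4}}\psi(v)^{s}dx\bigg)^{1/s}\le\varkappa e^{T}.
\]
We eliminate $\varkappa$, using \eqref{psi} and the continuity of $\psi$:
\[
\bigg(\fint_{B_{5/4}}h(v)^{s}dx\bigg)^{1/s}\le\gamma\,e^{2T}\,\psi\Big(\essinf_{B_{1}}v\Big)
\le\exp\big(\gamma K^{2n+2}\big)\,h\Big(\essinf_{B_{1}}v\Big).
\]
As $K=\gamma e^{\lambda(\rho)}$, this is \eqref{WH}.
\end{proof}

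\section{Proof of Theorem \ref{th2} (the supremum estimate)}\label{sec3}

We keep the rescaling and the two lemmas of Section~\ref{sec2}, now with $\tau=\nu=1$. Thus
$\chi=n/(n-1)$ in \eqref{par}. Let $0\le\zeta\le1$ be Lipschitz, equal to $1$ on $B_{1}$ and to $0$
outside $B_{5/4}$, with $|\nabla\zeta|\le4$. Put
\[
a:=n^{2}\sigma,\qquad k:=\frac13\esssup_{B_{5/4}}\zeta^{a}\psi(v)\in(0,\infty),\qquad
V:=\frac{\zeta^{a}\psi(v)}{k},
\]
so that $\esssup V=3$. For $L\ge0$ set
\[
F_{L}:=V^{2}\min\{P(V-1),\,L\},\qquad y(L):=\int F_{L}^{\chi}\,dx .
\]

Let $L>0$. On $\{V\le1\}$ both $F_{L}$ and $\nabla F_{L}$ vanish a.e., and we take $\beta=2$,
$\xi=0$. On $\{V>1\}$ the function $\zeta^{-a}<\psi(v)/k$ is bounded, and
$\nabla F_{L}=F_{L}(\beta\nabla w+\xi)$ with
\[
\beta:=\begin{cases}2+VP'(V-1)/P(V-1)&\text{if }P(V-1)<L,\\ 2&\text{otherwise,}\end{cases}
\qquad\xi:=a\beta\,\frac{\nabla\zeta}{\zeta}.
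\]
Since $1<V\le3$ on this set, \eqref{P} gives $2\le\beta\le\gamma\max\{F_{L},F_{L}^{-1}\}^{1/N}$.
Thus $F_{L}\beta$ and $F_{L}\xi$ are bounded. By Young's inequality with exponents
$n^{2}/(n^{2}-1)$ and $n^{2}$, we have on $\{V>1\}$
\[
F_{L}\big(1+|\beta|+|\xi|\big)^{\sigma}\le\gamma(1+F_{L})^{1+1/n}\zeta^{-\sigma}
\le\gamma\big(F_{L}^{\chi}+\zeta^{-a}\big)\le\gamma\Big(F_{L}^{\chi}+\frac{\psi(v)}{k}\Big).
\]
The subsolution case of Lemma~\ref{lem:en} gives
\[
y(L)^{1/\chi}\le A\big(y(L)+\delta\big),\qquad A=\gamma K^{2}\ge1,\qquad
\delta:=\frac1k\int_{B_{5/4}}\psi(v)\,dx .
\]
Again $y$ is continuous and $y(0)=0$. This time $y$ is unbounded, because $F_{L}\ge L$ on the set
$\{V\ge2\}$, which has positive measure. So Lemma~\ref{lem:gap} forces $\delta\ge(2A)^{-n}$, and
therefore
\[
\psi\Big(\esssup_{B_{1}}v\Big)\le3k\le\gamma K^{2n}\int_{B_{5/4}}\psi(v)\,dx .
\]
By \eqref{psi} and $K=\gamma e^{\lambda(\rho)}$, this is \eqref{SUP}. \qed

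\end{document}
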